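\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}

\title{The minimax rate of trend filtering\\ via level sets and moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tibshirani [\textit{Ann.\ Statist.} \textbf{42} (2014) 285--323] proved that
$k$th order trend filtering estimates a function whose $k$th derivative has
bounded variation at the minimax rate $n^{-(2k+2)/(2k+3)}$, and that it
approaches the locally adaptive regression spline at the same rate. We give a
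short, self-contained proof of both statements, for every $k\geq0$ and with no
logarithmic loss. The noise is first compared with ordinary total variation,
by cutting a vector into level sets and bounding the probability that a random
walk crosses a line. An identity for moving averages then passes from first
differences to differences of any order. No metric entropy, chaining,
multiscale decomposition or lasso perturbation theory is needed, and the rate
of locally adaptive regression splines is proved along the way. The resulting
bounds hold in expectation, at every sample size and every positive value of
the tuning parameter.
\end{abstract}

\section{Introduction.}\label{sec:intro}

Consider the regression model
\begin{equation}\label{eq:model}
y_i=f_0(x_i)+\varepsilon_i,\qquad x_i=i/n,\quad i=1,\ldots,n,
\end{equation}
in which the errors are independent and satisfy, for constants $M,\sigma>0$,
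\begin{equation}\label{eq:tail}
\E[\varepsilon_i]=0,\qquad
\PP(|\varepsilon_i|>t)\leq M\exp\bigl(-t^2/(2\sigma^2)\bigr)
\quad\mbox{for all } t>0.
\end{equation}
Fix an integer $k\geq0$, and let $n\geq k+2$. Write $D$ for the first
difference operator, $(Dv)_i=v_{i+1}-v_i$, and $D^{(k+1)}$ for its $(k+1)$-fold
iterate, which maps $\R^n$ to $\R^{n-k-1}$. Trend filtering
\citep{steidl,kim} with tuning parameter $\lambda>0$ is the estimator
\begin{equation}\label{eq:tf}
\hat\beta=\argmin_{\beta\in\R^n}\ \frac12\|y-\beta\|_2^2+\lambda R(\beta),
\qquad R(\beta)=\frac{n^k}{k!}\bigl\|D^{(k+1)}\beta\bigr\|_1 .
\end{equation}
When a function on $[0,1]$ appears inside $\|\cdot\|_2$, $R$ or a difference
operator, it stands for the vector of its values at $x_1,\ldots,x_n$.

The target $f_0$ is assumed to lie in
\[
\mathcal{F}_k(C)=\bigl\{f:[0,1]\to\R \;:\; f \mbox{ has $k$ weak derivatives
and } \TV(f^{(k)})\leq C\bigr\},
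\]
where $\TV$ denotes total variation. As usual, for $k\geq1$ we take
$f,\ldots,f^{(k-1)}$ to be absolutely continuous. The main result of
\citet[Theorem 1 and Corollary 1]{tib} says that, when
$\lambda=\Theta(n^{1/(2k+3)})$, the average squared distance from $\hat\beta$
to $f_0$ is $O_\PP(n^{-(2k+2)/(2k+3)})$, and so is the average squared
distance from $\hat\beta$ to the locally adaptive regression spline. This
paper gives an elementary proof of that result.

\subsection{Earlier proofs and related ideas.}\label{sec:earlier}

The original proof starts from the rate for locally adaptive regression
splines, which \citet{mvdg} obtained from metric entropy bounds and empirical
process theory. It transfers this rate to trend filtering by writing both
estimators as lasso fits, bounding the difference of the two basis matrices,
and proving a perturbation theorem for the lasso. \citet{wst} simplified the
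comparison of bases and extended it to uneven inputs, still relying on the
spline rate. \citet{wsst} argue directly from the basic inequality for
penalized least squares, with the noise controlled through covering numbers.
\citet{glcs} treat the constrained estimator using fat shattering and entropy.
Each of these routes to the exact rate rests on an entropy estimate together
with chaining.

Two lines of work avoid entropy, at the price of logarithmic factors.
\citet{ovdg} use the projection argument of \citet{dhl}. \citet{chat} uses a
pointwise min--max formula for the case $k=0$; its extension to $k\geq1$
defines an estimator different from \eqref{eq:tf}.

The individual tools used below are not new. The penalized interval averages
in \eqref{eq:slope} are essentially the stochastic term in the pointwise bound
of \citet{chat}, and maxima of interval averages are controlled by martingale
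inequalities in isotonic regression \citep{zhang}. Cutting into level sets is
the coarea formula \citep{fr}; \citet{inouzhe} combines it with a union bound
over intervals to control an empirical process. Lemma~\ref{lem:first} is also
a dual, discrete counterpart of the fact that the taut string in a tube of
radius $\tau$ around Brownian motion spends energy of order $\tau^{-2}$ per
unit time \citep{ls}. Lemma~\ref{lem:interp} is an inequality of
Landau--Kolmogorov type \citep[see][]{kz}, proved by the classical device of
Steklov averaging. Other interpolation inequalities have been applied to total
variation estimators, for example by \citet{alm}. Our contribution is to
combine these tools so that every order reduces to $k=0$ and no logarithm is
lost.

\subsection{Summary of our results.}\label{sec:summary}

The argument has three steps.
\begin{itemize}
\item For any $h>0$, the noise term $\varepsilon^Tv$ is at most of order
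$\sqrt{n/h}\,\|v\|_2+\sqrt{h}\,(|v_1|+\|Dv\|_1)$, simultaneously for all $v$
(Lemma~\ref{lem:first}). This is the only probabilistic step, and it does not
involve $k$.
\item For $h\leq n/(2k+1)$, the variation $\|Dv\|_1$ is at most of order
$h^{-1}\|v\|_1+h^k\|D^{(k+1)}v\|_1$ (Lemma~\ref{lem:interp}).
\item Choosing $h$ to match the penalty and applying the basic inequality
bounds the risks of trend filtering and of locally adaptive regression splines
at the same time (Theorem~\ref{thm:risk}).
\end{itemize}
Corollary~\ref{cor:rate} contains Theorem 1 and Corollary 1 of \citet{tib},
with expectations in place of bounds in probability.
Section~\ref{sec:grow} covers the extension there to growing total variation.
Beyond calculus, the only outside result used is Ville's inequality
\citep{ville}: a nonnegative supermartingale started at $1$ ever reaches a
level $x>0$ with probability at most $1/x$.

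\subsection{Why is there no logarithm?}

If the penalty must absorb the noise on every interval, then it must be large
enough for the worst interval, and this costs a logarithm. We let the noise
exceed a fixed allowance, and charge the excess to the points of the offending
interval. The charge $a_i$ at a single point has an exponential tail. The
final bound involves the charges only through $\sum_i a_i^2$, so linearity of
expectation takes the place of a union bound over locations.

Section~\ref{sec:noise} carries out the first two steps.
Section~\ref{sec:splines} records two calculus facts about the continuous
penalty, Section~\ref{sec:rates} derives the rates, and
Section~\ref{sec:disc} comments on the scope of the method.

\section{Comparison of the noise to the penalty.}\label{sec:noise}

We use \eqref{eq:tail} through its standard consequence\footnote{We may assume
$M\geq1$. Integrating the tail gives
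$\E[\varepsilon_i^{2j}]\leq M(2\sigma^2)^jj!$. With $\varepsilon_i'$ an
independent copy, Jensen's inequality and $(2j)!\geq2^j(j!)^2$ give
$\E[e^{u\varepsilon_i}]\leq\E[e^{u(\varepsilon_i-\varepsilon_i')}]
\leq\sum_j(2u)^{2j}\E[\varepsilon_i^{2j}]/(2j)!\leq e^{4M\sigma^2u^2}$.}
\begin{equation}\label{eq:mgf}
\E[e^{u\varepsilon_i}]\leq e^{\nu^2u^2/2}\qquad\mbox{for all } u\in\R,
\end{equation}
where $\nu>0$ depends only on $M$ and $\sigma$. From now on, $c$ denotes a
constant depending only on $k$ and $\nu$, whose value may change between
occurrences.

\subsection{First differences and level sets.}

For an interval of indices $I\subseteq\{1,\ldots,n\}$, let
$S(I)=\sum_{i\in I}\varepsilon_i$. Given $\tau>0$, define
\begin{equation}\label{eq:slope}
a_i=\max_{I\ni i}\ \frac{(|S(I)|-\tau)_+}{|I|},\qquad i=1,\ldots,n,
\end{equation}
where the maximum runs over the intervals containing $i$.

\begin{lemma}\label{lem:first}
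We have $\E[a_i^2]\leq8\nu^4/\tau^2$ for each $i$, and
\begin{equation}\label{eq:first}
|\varepsilon^Tv|\leq\|a\|_2\|v\|_2+\tau\bigl(|v_1|+\|Dv\|_1\bigr)
\qquad\mbox{for all } v\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
By definition, $|S(I)|\leq\tau+|I|a_i$ whenever $i\in I$. Averaging over
$i\in I$ gives
\begin{equation}\label{eq:charge}
|S(I)|\leq\tau+\sum_{i\in I}a_i\qquad\mbox{for every interval } I.
\end{equation}
Suppose first that $v$ has nonnegative entries, and set $v_0=0$. For $t\geq0$,
the level set $\{i:v_i>t\}$ is a disjoint union of $N(t)$ intervals, one
starting at each $i$ with $v_{i-1}\leq t<v_i$. Hence
$\int_0^\infty N(t)\,dt=\sum_i(v_i-v_{i-1})_+\leq v_1+\|Dv\|_1$. Applying
\eqref{eq:charge} to these intervals,
\[
|\varepsilon^Tv|
=\biggl|\int_0^\infty\sum_{i:v_i>t}\varepsilon_i\,dt\biggr|
\leq\int_0^\infty\Bigl(\tau N(t)+\sum_{i:v_i>t}a_i\Bigr)dt
\leq\tau\bigl(v_1+\|Dv\|_1\bigr)+\sum_ia_iv_i .
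\]
For general $v$, add these bounds for its positive and negative parts
$v^+,v^-$, noting that $\|Dv^+\|_1+\|Dv^-\|_1=\|Dv\|_1$. The Cauchy--Schwarz
inequality then gives \eqref{eq:first}.

Now fix $i$ and $s>0$. If $a_i>s$, then $|S(I)|>\tau+s|I|$ for some $I\ni i$.
Cut $I$ just before $i$. One of the two pieces, $J$, has
$|S(J)|>\tau/2+s|J|$. Thus one of the four random walks
\[
Z_m=\pm(\varepsilon_i+\cdots+\varepsilon_{i+m-1}),\qquad
Z_m=\pm(\varepsilon_{i-1}+\cdots+\varepsilon_{i-m})
\]
crosses the line $\tau/2+sm$. With $u=2s/\nu^2$, the bound \eqref{eq:mgf}
shows that $\exp(u(Z_m-sm))$ is a supermartingale started at $1$. By Ville's
inequality, each walk crosses with probability at most $e^{-u\tau/2}$.
Therefore $\PP(a_i>s)\leq4e^{-s\tau/\nu^2}$, and
\[
\E[a_i^2]\leq\int_0^\infty8s\,e^{-s\tau/\nu^2}\,ds=8\nu^4/\tau^2.\qedhere
\]
\end{proof}

\subsection{Higher order differences and moving averages.}

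The next lemma is deterministic. Its proof splits $Dv$ into a smoothed part,
controlled by $v$, and a remainder, controlled by $D^{(k+1)}v$.

\begin{lemma}\label{lem:interp}
For every real $0<h\leq n/(2k+1)$ and every $v\in\R^n$,
\[
\|Dv\|_1\leq\frac{2^{k+2}}{h}\|v\|_1+h^k\bigl\|D^{(k+1)}v\bigr\|_1 .
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. For a polynomial $p(z)$, let $|p|$
be the sum of the absolute values of its coefficients; note that
$|pq|\leq|p||q|$. Put $m=\lceil h\rceil$ and $A=(1+z+\cdots+z^{m-1})/m$. Then
\[
(z-1)A=\frac{z^m-1}{m},\qquad
1-A=(z-1)B,\qquad\mbox{where }
B=-\frac1m\sum_{j=1}^{m-1}(1+\cdots+z^{j-1}),
\]
and $|B|=(m-1)/2\leq h/2$. Multiplying the geometric series identity
$1=A\sum_{j<k}(1-A)^j+(1-A)^k$ by $z-1$ gives
\begin{equation}\label{eq:identity}
z-1=P+B^k(z-1)^{k+1},\qquad P=\frac{z^m-1}{m}\sum_{j=0}^{k-1}(1-A)^j .
\end{equation}
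Here $|P|\leq2^{k+1}/h$, because $|1-A|\leq2$, and $|B^k|\leq h^k/2$. Both
summands in \eqref{eq:identity} have degree at most $d=k(m-1)+1$.

Read $z$ as the shift $v_i\mapsto v_{i+1}$, so that $z-1$ is $D$. At an index
$i\leq n-d$, the identity \eqref{eq:identity} involves only
$v_i,\ldots,v_n$, and it expresses $(Dv)_i$ as a fixed combination of shifts
of $v$ and of $D^{(k+1)}v$. Summing absolute values,
\[
\sum_{i=1}^{n-d}|(Dv)_i|\leq\frac{2^{k+1}}{h}\|v\|_1
+\frac{h^k}{2}\bigl\|D^{(k+1)}v\bigr\|_1 .
\]
Reversing $v$ gives the same bound for the last $n-d$ entries of $Dv$. Since
$2(d-1)<2kh<n$, we have $2(n-d)\geq n-1$, so the two ranges together cover
all $n-1$ entries. Adding the two bounds proves the lemma.
\end{proof}

\subsection{The noise bound.}

Combining the two lemmas compares the noise with the trend filtering penalty,
at any value of the tuning parameter.

\begin{lemma}\label{lem:noise}
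For every $\lambda>0$ there is a random variable $W\geq0$ such that
\[
|\varepsilon^Tv|\leq W\|v\|_2+\lambda R(v)\quad\mbox{for all } v\in\R^n,
\qquad
\E[W^2]\leq c\bigl(1+(n/\lambda^2)^{1/(2k+1)}\bigr).
\]
\end{lemma}

\begin{proof}
Take
\[
h=\min\biggl\{\Bigl(\frac{\lambda n^k}{2\nu\,k!}\Bigr)^{2/(2k+1)},\
\frac{n}{2k+1}\biggr\},\qquad\tau=\nu\sqrt h .
\]
Since $|v_1|\leq\min_i|v_i|+\|Dv\|_1\leq\|v\|_1/h+\|Dv\|_1$,
Lemmas~\ref{lem:first} and~\ref{lem:interp} yield
\[
|\varepsilon^Tv|\leq\|a\|_2\|v\|_2+\frac{(1+2^{k+3})\nu}{\sqrt h}\|v\|_1
+2\nu h^{k+1/2}\bigl\|D^{(k+1)}v\bigr\|_1 .
\]
The last term is at most $\lambda R(v)$, and $\|v\|_1\leq\sqrt n\|v\|_2$. So we
may take $W=\|a\|_2+(1+2^{k+3})\nu\sqrt{n/h}$. Lemma~\ref{lem:first} gives
$\E\|a\|_2^2\leq8\nu^2n/h$, and hence $\E[W^2]\leq cn/h$. Substituting the
value of $h$ finishes the proof.
\end{proof}

\section{Comparison to the continuous penalty.}\label{sec:splines}

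We use the version of the estimator of \citet{mvdg} that appears in
\citet{tib}. Let $\mathcal{G}_k$ be the space of splines of degree $k$ on
$[0,1]$, with right-continuous $k$th derivative, whose knots lie in
\[
T=\{x_{\lfloor k/2\rfloor+2},\ldots,x_{n-\lceil k/2\rceil}\}.
\]
The locally adaptive regression spline is
\begin{equation}\label{eq:lrs}
\hat f=\argmin_{f\in\mathcal{G}_k}\ \frac12\|y-f\|_2^2+\lambda\,\TV(f^{(k)}).
\end{equation}
Two elementary facts suffice to handle it. The continuous penalty dominates
the discrete one, and restricting the knots to $T$ costs little.

\begin{lemma}\label{lem:calc}
Let $f\in\mathcal{F}_k(C)$. Then:
\begin{enumerate}
\item[(a)] $R(f)\leq\TV(f^{(k)})$;
\item[(b)] some $g\in\mathcal{G}_k$ satisfies $\TV(g^{(k)})\leq C$ and
$\|g-f\|_2^2\leq(k+2)^2C^2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, part (a) is the definition of total variation, and in part (b) we
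take the step function in $\mathcal{G}_0$ that agrees with $f$ at all inputs.
Let $k\geq1$.

(a) Applying the fundamental theorem of calculus $k$ times gives
\[
n^k(D^{(k+1)}f)_i=\int_{[0,1]^k}
\bigl(f^{(k)}(x_{i+1}+s)-f^{(k)}(x_i+s)\bigr)\,du,
\qquad s=\frac{u_1+\cdots+u_k}{n}.
\]
For each fixed $s$, the absolute values of the integrands sum over $i$ to at
most $\TV(f^{(k)})$.

(b) The knots cut $[0,1]$ into intervals of length at most $(k+2)/n$. On each
of them, let $g^{(k)}$ equal the value of $f^{(k)}$ at the left endpoint, and
set $g^{(j)}(0)=f^{(j)}(0)$ for $j<k$. Then $g\in\mathcal{G}_k$ and
$\TV(g^{(k)})\leq C$. On each interval, $|g^{(k)}-f^{(k)}|$ is bounded by the
variation of $f^{(k)}$ there, so $\int_0^1|g^{(k)}-f^{(k)}|\leq(k+2)C/n$.
Integrating $k$ times gives $\sup|g-f|\leq(k+2)C/n$, which implies the claim.
\end{proof}

\section{Rates of convergence.}\label{sec:rates}

\subsection{A finite-sample risk bound.}

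The two estimators can now be treated by a single computation.

\begin{theorem}\label{thm:risk}
Assume \eqref{eq:model} and \eqref{eq:tail}, with $n\geq k+2$ and
$f_0\in\mathcal{F}_k(C)$. For every $\lambda>0$, the estimators \eqref{eq:tf}
and \eqref{eq:lrs} satisfy
\begin{align}
\E\|\hat\beta-f_0\|_2^2&\leq
c\bigl(1+(n/\lambda^2)^{1/(2k+1)}+\lambda C\bigr),\label{eq:risktf}\\
\E\|\hat f-f_0\|_2^2&\leq
c\bigl(1+(n/\lambda^2)^{1/(2k+1)}+\lambda C+C^2/n\bigr),\label{eq:risklrs}
\end{align}
where $c$ depends only on $k$, $M$ and $\sigma$.
\end{theorem}

\begin{proof}
Let $\hat b\in\R^n$ be the vector of fitted values of either estimator. We
compare it with $b=f_0$ in the case of trend filtering, and with $b=g$, the
approximation to $f_0$ from Lemma~\ref{lem:calc}(b), in the case of the spline.
Let $\hat J$ and $J$ be the values of the penalty term at the estimator and at
its competitor. In both cases, Lemma~\ref{lem:calc} gives
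\[
\lambda R(\hat b)\leq\hat J,\qquad\lambda R(b)\leq J\leq\lambda C .
\]
Write $r=\|\hat b-f_0\|_2$ and $r_0=\|b-f_0\|_2$. Expanding the inequality
$\frac12\|y-\hat b\|_2^2+\hat J\leq\frac12\|y-b\|_2^2+J$, and then applying
Lemma~\ref{lem:noise} to $v=\hat b-b$, we obtain
\[
r^2\leq r_0^2+2\varepsilon^T(\hat b-b)+2J-2\hat J
\leq r_0^2+2W(r+r_0)+4\lambda C .
\]
Since $2Wr\leq r^2/2+2W^2$ and $2Wr_0\leq r_0^2+W^2$, it follows that
\[
r^2\leq4r_0^2+6W^2+8\lambda C .
\]
Now take expectations, with $r_0=0$ for trend filtering and
$r_0^2\leq(k+2)^2C^2/n$ for the spline.
\end{proof}

\subsection{The minimax rate.}

Balancing the two terms that involve $\lambda$ gives the main result.

\begin{corollary}\label{cor:rate}
Fix $k\geq0$ and $C>0$, and assume \eqref{eq:model} and \eqref{eq:tail}. Let
$\hat\beta$ and $\hat f$ be computed with tuning parameters that are each
$\Theta(n^{1/(2k+3)})$, not necessarily equal. Then, uniformly over
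$f_0\in\mathcal{F}_k(C)$, each of
\[
\frac1n\|\hat\beta-f_0\|_2^2,\qquad
\frac1n\|\hat f-f_0\|_2^2,\qquad
\frac1n\|\hat\beta-\hat f\|_2^2
\]
has expectation $O(n^{-(2k+2)/(2k+3)})$. In particular, each is
$O_\PP(n^{-(2k+2)/(2k+3)})$.
\end{corollary}

\begin{proof}
For such $\lambda$, the right-hand sides of \eqref{eq:risktf} and
\eqref{eq:risklrs} are $O(n^{1/(2k+3)})$. The third quantity is at most twice
the sum of the first two. The last assertion is Markov's inequality.
\end{proof}

\begin{remark}
Theorem 1 of \citet{tib} is the bound in probability on the third quantity,
with tuning parameters $(1+\delta)\lambda$ for $\hat\beta$ and $\lambda$ for
$\hat f$, where $\delta>0$. Corollary 1 there is the bound on the first. Here
no relation between the two parameters is needed, so $\delta=0$ is allowed. As
in that paper, the rate is minimax by the classical lower bound
\citep{nussbaum}: for Gaussian errors, the minimax risk over a Sobolev ball of
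order $k+1$ is $\Omega(n^{-(2k+2)/(2k+3)})$, and $\mathcal{F}_k(C)$ contains
such a ball.
\end{remark}

\subsection{Growing total variation.}\label{sec:grow}

Because Theorem~\ref{thm:risk} is explicit in $C$, the radius may depend on
$n$.

\begin{corollary}\label{cor:grow}
Assume \eqref{eq:model} and \eqref{eq:tail}, with $f_0\in\mathcal{F}_k(C_n)$,
and let both tuning parameters be
$\Theta(n^{1/(2k+3)}C_n^{-(2k+1)/(2k+3)})$. Then
\[
\frac1n\E\|\hat\beta-f_0\|_2^2
=O\bigl(n^{-(2k+2)/(2k+3)}C_n^{2/(2k+3)}+n^{-1}\bigr).
\]
If $C_n=O(n^{(k+2)/(2k+2)})$, the same bound holds for
$\frac1n\E\|\hat f-f_0\|_2^2$ and $\frac1n\E\|\hat\beta-\hat f\|_2^2$.
\end{corollary}

\begin{proof}
Put $\rho_n=(nC_n^2)^{1/(2k+3)}$. Then $\lambda C_n$ and
$(n/\lambda^2)^{1/(2k+1)}$ are both $\Theta(\rho_n)$, and the growth condition
on $C_n$ is equivalent to $C_n^2/n=O(\rho_n)$. Apply Theorem~\ref{thm:risk}.
\end{proof}

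The term $n^{-1}$ can be dropped whenever $C_n=\Omega(n^{-1/2})$, and in
particular whenever $C_n$ is constant or growing. This gives Theorem 2 and
Corollary 2 of \citet{tib}. The growth condition imposed there turns out to be
unnecessary for trend filtering itself.

\begin{remark}
For completeness, consider a radius that shrinks faster than $n^{-1/2}$, so
that $\rho_n\to0$. The term $n^{-1}$ is then unavoidable in the risk, because
$\hat\beta$ and $y$ have the same average. The bound
$\|\hat\beta-\hat f\|_2^2=O_\PP(\rho_n)$ nevertheless persists, since the two
fits coincide with probability tending to one.

To see this, let $\Pi$ be the orthogonal projection onto polynomials of degree
at most $k$. Subtracting from $v$ the polynomial through its first $k+1$
entries, and summing the differences $k+1$ times, shows that
$\|v-\Pi v\|_2\leq k!\sqrt n\,R(v)$. In particular,
$\|f_0-\Pi f_0\|_2\leq k!\sqrt n\,C_n\to0$. Lemma~\ref{lem:noise}, with
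$\sqrt n$ in place of $\lambda$, now gives
\[
(y-\Pi y)^Tv=(\varepsilon+f_0-\Pi f_0)^T(v-\Pi v)\leq O_\PP(\sqrt n)\,R(v)
\]
uniformly in $v$. As $\lambda/\sqrt n\to\infty$, the right-hand side is at most
$\lambda R(v)$ with probability tending to one. On that event,
\[
\tfrac12\|y-b\|_2^2+\lambda R(b)\geq
\tfrac12\|y-\Pi y\|_2^2+\tfrac12\|b-\Pi y\|_2^2\qquad\mbox{for all } b\in\R^n.
\]
Polynomials have zero penalty in both problems, so by Lemma~\ref{lem:calc}(a)
both fits equal $\Pi y$. Passing to subsequences combines this case with
Corollary~\ref{cor:grow}, and so Theorem 2 of \citet{tib} holds for all
positive $C_n=O(n^{(k+2)/(2k+2)})$.
\end{remark}

\section{Extensions and discussion.}\label{sec:disc}

The proof of Theorem~\ref{thm:risk} uses little about the two estimators. It
applies to any penalized least squares fit whose penalty dominates
$\lambda R$, provided that its domain contains a good approximation to $f_0$
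with small penalty. For example, minimizing the criterion in \eqref{eq:lrs}
over all functions with $\TV(f^{(k)})<\infty$, as in the original definition of
\citet{mvdg}, permits the competitor $b=f_0$. Any such minimizer therefore
satisfies \eqref{eq:risktf}.

The errors need not be identically distributed. Even spacing of the inputs,
which is also assumed in Theorems 1 and 2 of \citet{tib}, does matter:
Lemma~\ref{lem:interp} treats differencing as a polynomial in a single shift.
We have not addressed the uneven designs covered by \citet{wst}. Since
Lemma~\ref{lem:first} makes no reference to the input locations, extending the
method to such designs is a deterministic problem.

\end{document}
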